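\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{setting}{Setting}[section]
\theoremstyle{plain}
\newtheorem{theorem}[setting]{Theorem}
\newtheorem{lemma}[setting]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\defeq}{\coloneqq}
\newcommand{\MCC}{\mathcal{C}}
\newcommand{\MCF}{\mathcal{F}}
\newcommand{\MCH}{\mathcal{H}}
\newcommand{\MCT}{\mathcal{T}}
\newcommand{\Mf}{\mathcal{M}_{\textup{f}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A short proof of the many-demes limit for\\
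weakly interacting diffusions in the sparse regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler and Pieper proved that weakly interacting diffusions which start
with finite total mass converge to a forest of excursions as the number of
demes grows. We give a short proof of this theorem. We count the demes that
reach a small level. This count satisfies a law of large numbers, and one
martingale then identifies the Laplace functional of the limit. The argument
needs Lipschitz continuity of the coefficients but no differentiability.
\end{abstract}

\tableofcontents

\section{Introduction}

Propagation of chaos, a notion due to Kac~\cite{Kac}, says that finitely many
components of a large, weakly interacting system are almost independent if
they are so initially. The classical theory (see Sznitman~\cite{Sznitman})
treats exchangeable systems, whose total mass grows with the number of
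components. In the \emph{sparse regime} the total mass stays bounded, and
independence propagates in a different form.

The model is as follows. Let $W(i)$, $i\in\N$, be independent standard Brownian
motions. For $D\in\N$ the frequencies $X^D_t(i)\in[0,1]$ on the demes
$i\in\{1,\dots,D\}$ solve the stochastic differential equation (SDE)
\begin{equation}\label{eq:XD}
  dX^D_t(i)=\frac1D\sum_{j=1}^D X^D_t(j)f\bigl(X^D_t(j),X^D_t(i)\bigr)\dd t
  +h_D\bigl(X^D_t(i)\bigr)\dd t+\sigma\bigl(X^D_t(i)\bigr)\dd W_t(i),
\end{equation}
where $\sigma=\sqrt{\sigma^2}$, $h_D\to h$ and $Dh_D(0)\to\mu$. If the total
mass is bounded, then a single deme receives immigrants at a rate of order
$1/D$. An occupied deme should therefore follow the SDE
\begin{equation}\label{eq:Y}
  dY_t=h(Y_t)\dd t+\sigma(Y_t)\dd W_t,
\end{equation}
for which $0$ is a trap. The almost empty demes together receive mass at a rate
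of order one, and this mass starts new excursions of~\eqref{eq:Y}. One expects a
forest of excursions with independent trees.

This forest was constructed by Hutzenthaler~\cite{H09} from the excursion
measure of Pitman \& Yor~\cite{PY}. Convergence was proved by
Hutzenthaler~\cite[Theorem~3.3]{H12} for linear $\sigma^2$ on $[0,\infty)$, and
by Dawson \& Greven~\cite{DG} for Wright--Fisher diffusions with selection and
rare mutation. The general result is Theorem~1.4 of Hutzenthaler \&
Pieper~\cite{HP}, and we know of no other proof of it. That proof splits the
population into migration levels and compares these with loop-free processes.
The comparison rests on dimension-free $C^2$-bounds for degenerate semigroups
from~\cite{HPdiff}. The loop-free processes are treated by a Poisson limit
theorem, which goes back to a time reversal in~\cite{H12}.

The proof below uses none of these tools, and it needs no tightness criterion.
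From the papers just mentioned we take only the existence of the excursion
measure, which is needed to state the theorem.

The paper is organized as follows. Subsection~\ref{ss:setting} contains the
assumptions, Subsection~\ref{ss:main} the theorem, and
Subsection~\ref{ss:ideas} an outline of the proof. In Section~\ref{sec:level}
we study the demes that reach a small level. In Section~\ref{sec:convergence}
we compute Laplace functionals and conclude.

\subsection{Notation}

We write $[D]\defeq\{1,\dots,D\}$ and $\inf\emptyset\defeq\infty$, and
$\norm{\cdot}$ is the supremum norm. For a Polish space $E$ the set $\Mf(E)$ of
finite Borel measures carries the weak topology. For a measure $\xi$ and a
function $g$ we write $\xi[g]\defeq\int g\dd\xi$, and $g\xi$ is the measure with
density $g$ with respect to $\xi$. Under $\Prob_x$ the process $Y$
solves~\eqref{eq:Y} with $Y_0=x$. The set $U$ of excursions consists of all
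$\eta\in C(\R,[0,1])$ that are positive on an interval $(0,T_0)$ with
$T_0\in(0,\infty]$ and zero elsewhere.

\subsection{Setting and forest of excursions}\label{ss:setting}

\begin{setting}[Coefficient functions]\label{set:coeff}
Let $\mu,L\in[0,\infty)$. Let $f\colon[0,1]^2\to[-L,L]$ be $L$-Lipschitz in each
argument, and let $h,h_1,h_2,\ldots\colon[0,1]\to\R$ and
$\sigma^2\colon[0,1]\to[0,\infty)$ be $L$-Lipschitz. Assume that $h_D\to h$
pointwise, that $Dh_D(0)\to\mu$, and that for all $D\in\N$ and $y\in[0,1]$
\[
  h_D(0)\ge0,\qquad f(y,0)\ge0,\qquad yf(y,1)+h_D(1)\le0 .
\]
Assume that $\sigma^2$ vanishes exactly at $0$ and $1$ and that
\[
  \omega(\ell)\defeq\int_0^\ell\frac{2y}{\sigma^2(y)}\dd y<\infty,
  \qquad \ell\in(0,1).
\]
Define $a(y)\defeq yf(y,0)$.
\end{setting}

It follows that $\norm{h_D-h}\to0$, that $h(0)=0\ge h(1)$, that $\omega(0+)=0$,
that $a$ is $2L$-Lipschitz with $0\le a(y)\le Ly$, and that
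$\abs{\sigma(x)-\sigma(y)}^2\le L\abs{x-y}$. The SDEs~\eqref{eq:XD}
and~\eqref{eq:Y} have pathwise unique strong solutions in $[0,1]^D$ and $[0,1]$;
see~\cite{YW} and~\cite[Theorem~3.2]{SS}.

\begin{setting}[Excursion measure]\label{set:Q}
In addition to Setting~\ref{set:coeff}, let $Q$ be a $\sigma$-finite measure on
$U$ such that
\begin{equation}\label{eq:Q}
  \lim_{x\downarrow0}\tfrac1x\E_x[F(Y)]=Q[F]
\end{equation}
for every bounded continuous $F\colon C([0,\infty),[0,1])\to\R$ that vanishes on
$\{\chi\colon\sup_t\chi_t<\rho\}$ for some $\rho>0$.
\end{setting}

\begin{setting}[Sparse initial condition]\label{set:sparse}
In addition to Setting~\ref{set:Q}, let $X_0=(X_0(i))_{i\in\N}$ be a
$[0,1]^\N$-valued random variable, independent of the Brownian motions, with
$\sum_iX_0(i)<\infty$ a.s. For $D\in\N$ let $X^D$ solve~\eqref{eq:XD} with
$X^D_0(i)=X_0(i)$ for $i\in[D]$.
\end{setting}

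These assumptions hold under Settings~1.1--1.3 of~\cite{HP}. Only the
finiteness of $\omega$ and the normalization in~\eqref{eq:Q} need comment.
In~\cite{HP} the scale density $s(z)=\exp(-\int_0^z2h/\sigma^2)$ is positive and
continuous on $[0,1)$ with $s(0)=1$, so $S(x)=\int_0^xs$ satisfies $S(x)/x\to1$
as $x\downarrow0$. Hence the assumption $\int_{0+}S/(\sigma^2s)<\infty$ made
there implies that $\omega$ is finite. The excursion measure is defined there,
by means of~\cite[Theorem~1]{H09}, through~\eqref{eq:Q} with $1/S(x)$ in place
of $1/x$, which gives the same limit. We do not need the assumptions
of~\cite{HP} that the coefficients are $C^3$ and that the $h_D$ are bounded
in $C^2$.

We recall the forest. A point $(s,\chi)$ stands for a deme that is founded at
time $s$ and has frequency $\chi_{t-s}$ at time $t$, where paths are zero at
negative times. Given $X_0$, let $Y(i)$, $i\in\N$, be independent solutions
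of~\eqref{eq:Y} started in $X_0(i)$. Let $\Pi^\emptyset$ be an independent
Poisson point process on $[0,\infty)\times U$ with intensity
$\mu\dd t\otimes Q$, and put
$\MCT^{(0)}\defeq\sum_i\delta_{(0,Y(i))}+\Pi^\emptyset$. Given
$\MCT^{(0)},\dots,\MCT^{(n)}$, each point $(s,\chi)$ of $\MCT^{(n)}$
independently produces a Poisson point process with intensity
$a(\chi_{t-s})\dd t\otimes Q$, and $\MCT^{(n+1)}$ is the sum of these. The
\emph{forest of excursions} is $\MCT\defeq\sum_{n\ge0}\MCT^{(n)}$.

\subsection{Main result: The many-demes limit}\label{ss:main}

\begin{theorem}[Convergence to a forest of excursions]\label{thm:main}
Under \textup{Setting~\ref{set:sparse}} we have
\begin{equation}\label{eq:main}
  \biggl(\sum_{i=1}^DX^D_t(i)\,\delta_{X^D_t(i)}\biggr)_{t\ge0}
  \xRightarrow{D\to\infty}
  \biggl(\int\eta_{t-s}\,\delta_{\eta_{t-s}}\,\MCT(ds\otimes d\eta)\biggr)_{t\ge0}.
\end{equation}
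The right-hand side has continuous paths a.s. The convergence holds in
distribution on $C([0,\infty),\Mf([0,1]))$, and hence on the Skorokhod space
$D([0,\infty),\Mf([0,1]))$.
\end{theorem}

\subsection{Main ideas and structure of the proof of
Theorem~\ref{thm:main}}\label{ss:ideas}

Fix a level $\ell$ that tends to $0$ slowly as $D\to\infty$, and stop each deme
when it reaches $\ell$. Mass enters the unstopped demes at a rate close to
$A_t=\mu+\sum_ja(X^D_t(j))$, and almost none of it stays in them
(Lemma~\ref{l:small}). So it must be found in the stopped demes, which took up
mass $\ell$ each. Thus the number $N_t$ of stopped demes satisfies
\[
  \ell(N_t-N_0)\approx\int_0^tA_r\dd r
\]
(Lemma~\ref{l:lln}). After reaching $\ell$, a deme is close to a solution
of~\eqref{eq:Y} (Lemma~\ref{l:coupling}).

The Laplace functional of the forest is determined by a function $c$, where
$c(t)$ is the cost, in the exponent, of a unit of mass that immigrates at time
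$t$ (Lemma~\ref{l:forest}). A deme that starts from $\ell$ at time $t$ costs
about $\ell c(t)$ (Lemma~\ref{l:slope}). We build a martingale whose exponent
adds this cost whenever a deme reaches $\ell$, and subtracts the cost
$c(t)a(X^D_t(i))\dd t$ of all emigrants. By the law of large numbers the two
contributions cancel, except for the external immigration $\mu\int c$. This
gives convergence of the Laplace functionals of the collection of all paths
(Lemma~\ref{l:laplace}). The theorem then follows by truncation.

Several ingredients have precedents. Demes that reach a given level appear in
the heuristics of~\cite[Section~1]{H12}. Lemma~\ref{l:lln} is an analogue of
L\'evy's downcrossing theorem (see Chung \& Durrett~\cite{CD}), with cumulative
immigration in the role of local time. Lemma~\ref{l:coupling} is the
$L^1$-argument of Yamada \& Watanabe~\cite{YW}. That argument and the moment
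bound in Lemma~\ref{l:moments} are also used in~\cite{HP}. Lemma~\ref{l:forest}
is the usual Laplace equation of a branching process; for the total mass of the
forest such an equation is in~\cite{H09}. The martingale in
Lemma~\ref{l:laplace} imitates the exponential martingale of a marked point
process.

\section{Demes that reach a small level}\label{sec:level}

\subsection{Moment and occupation estimates}

Until the last paragraph of Section~\ref{sec:convergence} we work in the
following setting.

\begin{setting}[Deterministic start, finite horizon]\label{set:det}
Assume Setting~\ref{set:sparse} with deterministic $X_0(i)=x_i$, and fix
$T\in(0,\infty)$. Let $(\MCF_t)$ be the augmented filtration of the Brownian
motions. We write $X$ for $X^D$ and $b_t(i)$ for the drift of $X_t(i)$
in~\eqref{eq:XD}, and we put
\[
  m_t\defeq\sum_{i=1}^DX_t(i),\qquad A_t\defeq\mu+\sum_{i=1}^Da(X_t(i)).
\]
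Paths are restricted to $[0,T]$, and $V^*\defeq\sup_{t\le T}\abs{V_t}$ for a
real process $V$. Constants $C$ may change from line to line. They depend only
on $T$, the coefficients, $\sum_ix_i$ and, in Section~\ref{sec:convergence}, a
test function.
\end{setting}

The Lipschitz assumptions and $m_t\le D$ give
\begin{align}
  A_t+\textstyle\sum_{i=1}^D\abs{b_t(i)}&\le C(1+m_t),\label{eq:b1}\\
  \abs{b_t(i)-A_t/D}&\le2LX_t(i)+\abs{h_D(0)-\mu/D},\label{eq:b2}\\
  \abs{b_t(i)-h(X_t(i))}&\le Lm_t/D+\norm{h_D-h}.\label{eq:b3}
\end{align}

\begin{lemma}[Moments]\label{l:moments}
We have $\E[(m^*)^2]\le C$. For all $x\in[0,1]$, $t\le T$ and $\eps>0$ we have
$\E_x[Y_t]\le Cx$ and $\Prob_x(\norm Y\ge\eps)\le Cx/\eps$.
\end{lemma}

\begin{proof}
The drift of $m$ is bounded by~\eqref{eq:b1}, and its quadratic variation is at
most $L\int_0^tm_s\dd s$. Doob's inequality gives
$\E[\sup_{s\le t}m_s^2]\le C+C\int_0^t\E[m_s^2]\dd s$. Since $m\le D$,
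Gronwall's inequality applies. The claims on $Y$ hold because $e^{-Lt}Y_t$ is a
nonnegative supermartingale.
\end{proof}

\begin{lemma}[Occupation below a level]\label{l:occupation}
Let $\bar Y$ be a $[0,1]$-valued It\^o process with $\bar Y_0=x$ and
$d\bar Y_t=\beta_t\dd t+\sigma(\bar Y_t)\dd W_t$. Let $\ell\in(0,\frac12]$ and
$\tau\defeq\inf\{t\ge0\colon\bar Y_t\ge\ell\}$. Then
\[
  \E\int_0^{T\wedge\tau}\bar Y_t\dd t
  \le\omega(\ell)\Bigl(x+\E\int_0^T\abs{\beta_t}\dd t\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $x<\ell$. For $\kappa>0$ define $g\in C^2([0,\ell],\R)$ by
$g(0)=0$ and $g'(z)=\int_z^\ell2y/(\sigma^2(y)+\kappa)\dd y$. Then
$0\le g'\le\omega(\ell)$, and It\^o's formula gives
\[
  0\le\E[g(\bar Y_{T\wedge\tau})]
  \le\omega(\ell)\Bigl(x+\E\int_0^T\abs{\beta_t}\dd t\Bigr)
  -\E\int_0^{T\wedge\tau}
  \frac{\bar Y_t\,\sigma^2(\bar Y_t)}{\sigma^2(\bar Y_t)+\kappa}\dd t .
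\]
As $\kappa\downarrow0$, the last integrand increases to $\bar Y_t$.
\end{proof}

For a level $\ell\in(0,\frac12]$ and $i\in[D]$ let
$\tau_i\defeq\inf\{t\ge0\colon X_t(i)\ge\ell\}$, and put
\begin{alignat*}{2}
  N_t&\defeq\#\{i\colon\tau_i\le t\},\qquad&
  R_t&\defeq\sum_{i\colon\tau_i>t}X_t(i),\\
  B_t&\defeq\sum_{i\colon\tau_i>t}b_t(i),\qquad&
  M_t&\defeq\sum_{i=1}^D\int_0^{t\wedge\tau_i}\sigma(X_s(i))\dd W_s(i).
\end{alignat*}
If $0<\tau_i<\infty$, then $X_{\tau_i}(i)=\ell$. Summing the equations for the
stopped processes $X_{t\wedge\tau_i}(i)$ therefore gives the mass balance
\begin{equation}\label{eq:balance}
  \ell(N_t-N_0)+R_t=R_0+\int_0^tB_s\dd s+M_t .
\end{equation}

\begin{lemma}[Small demes carry little mass]\label{l:small}
For all $D\in\N$ and $\ell\in(0,\frac12]$ we have $\ell\,\E[N_T]\le C$ and
$\E[(M^*)^2]\le C\omega(\ell)$. Moreover, $\gamma(\ell)\defeq\sup_D\E[R^*]$
tends to $0$ as $\ell\downarrow0$.
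\end{lemma}

\begin{proof}
By~\eqref{eq:b1} and Lemma~\ref{l:moments},
$\sum_{i=1}^D(x_i+\E\int_0^T\abs{b_t(i)}\dd t)\le C$. Since
$\ell N_T\le\sum_iX_{T\wedge\tau_i}(i)$, the first claim follows. Summing
Lemma~\ref{l:occupation} over the demes gives
$\E\int_0^TR_t\dd t\le C\omega(\ell)$. Since
$\langle M\rangle_T\le L\int_0^TR_t\dd t$, Doob's inequality gives the second
claim.

As $N$ is nondecreasing, \eqref{eq:balance} and~\eqref{eq:b1} show for
$s\le t\le T$ that
\[
  R_t\le R_s+C(1+m^*)(t-s)+2M^* .
\]
Let $w\defeq\sqrt{\omega(\ell)}$. If $t\le w$, take $s=0$. Otherwise average
over $s\in[t-w,t]$. This gives
\[
  R^*\le R_0+\frac1w\int_0^TR_s\dd s+C(1+m^*)w+2M^* .
\]
Hence $\gamma(\ell)\le\sum_{i\in\N}(x_i\wedge\ell)+C\sqrt{\omega(\ell)}$, which
tends to $0$ because $(x_i)$ is summable.
\end{proof}

\subsection{Law of large numbers and coupling}\label{ss:lln}

Unless another level is named, we take from now on $D$ large and
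\[
  \ell=\ell_D\defeq\bigl(1/D+\norm{h_D-h}\bigr)^{1/2},
\]
so that $\ell\to0$ as $D\to\infty$. Lemma~\ref{l:small} gives
$\E[N_T](1/D+\norm{h_D-h})\le C\ell$. Since $N_T/D\le1$, the Cauchy--Schwarz
inequality and Lemma~\ref{l:moments} then give
\begin{equation}\label{eq:few}
  \E\bigl[(1+m^*)N_T/D\bigr]+\norm{h_D-h}\,\E[N_T]\le C\sqrt\ell .
\end{equation}

\begin{lemma}[Law of large numbers]\label{l:lln}
Let $V_t\defeq\ell(N_t-N_0)-\int_0^tA_s\dd s$. Then $\E[V^*]\to0$ as
$D\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:balance} we have $V_t=R_0-R_t+M_t+\int_0^t(B_s-A_s)\dd s$.
Summing~\eqref{eq:b2} over the $D-N_s$ demes with $\tau_i>s$ gives
\[
  \abs{B_s-A_s}\le2LR_s+\abs{Dh_D(0)-\mu}+A_sN_s/D .
\]
The claim now follows from Lemma~\ref{l:small}, \eqref{eq:b1}
and~\eqref{eq:few}.
\end{proof}

Next we switch off the immigration into a deme once it has reached $\ell$. Let
$\bar\tau_i\defeq\tau_i\wedge T$. Let $Y^i$ be the strong solution
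of~\eqref{eq:Y} that starts in $x_i\vee\ell$ and is driven by
$\tilde W^i\defeq W_{\bar\tau_i+\cdot}(i)-W_{\bar\tau_i}(i)$. Then $Y^i$ is
independent of $\MCF_{\bar\tau_i}$, and $Y^i_0=X_{\tau_i}(i)$ on
$\{\tau_i\le T\}$.

\begin{lemma}[Coupling]\label{l:coupling}
Let $\Delta_t\defeq\sum_{i\colon\tau_i\le t}\abs{X_t(i)-Y^i_{t-\tau_i}}$. Then
$\E[\Delta^*]\to0$ as $D\to\infty$.
\end{lemma}

\begin{proof}
The process $J_t(i)\defeq\1_{\{\tau_i\le t\}}(X_t(i)-Y^i_{t-\tau_i})$, $t\le T$,
is a continuous semimartingale with $J_0(i)=0$ and
$d\langle J(i)\rangle_t\le L\abs{J_t(i)}\dd t$. A continuous semimartingale $J$
with $\int_0^T\1_{\{J_t>0\}}J_t^{-1}\dd\langle J\rangle_t<\infty$ has no local
time at $0$ up to time $T$; see~\cite[Lemma~IX.3.3]{RY}. So Tanaka's formula
and~\eqref{eq:b3} give
\[
  \Delta_t\le L\int_0^t\Delta_s\dd s+TN_T\bigl(Lm^*/D+\norm{h_D-h}\bigr)
  +\tilde M_t,
\]
where $\tilde M$ is a martingale with $\tilde M_0=0$ and
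$\langle\tilde M\rangle_T\le L\int_0^T\Delta_s\dd s$. By~\eqref{eq:few} and
Gronwall's inequality, $\sup_{t\le T}\E[\Delta_t]\le C\sqrt\ell$. The same
display and Doob's inequality then give $\E[\Delta^*]\le C\ell^{1/4}$.
\end{proof}

\section{Convergence to a forest of excursions}\label{sec:convergence}

Let $\MCC\defeq C([0,T],[0,1])$ with the supremum metric. We regard $Q$ and the
laws $P_x$ of $Y$ under $\Prob_x$ as measures on $\MCC$. The shift
$(\theta_t\chi)_r\defeq\chi_{(r-t)^+}$ is continuous in
$(t,\chi)\in[0,T]\times\MCC$. We compare the point processes of paths
\[
  \Xi_D\defeq\sum_{i=1}^D\delta_{X^D(i)}
  \qquad\text{and}\qquad
  \Xi\defeq\int\1_{\{s\le T\}}\,\delta_{\theta_s\chi}\,\MCT(ds\otimes d\chi).
\]

For $\eps\in(0,\frac14]$ let
$k_\eps(\chi)\defeq1\wedge(\norm\chi/\eps-1)^+$. This Lipschitz function is $0$
for $\norm\chi\le\eps$ and $1$ for $\norm\chi\ge2\eps$. By~\eqref{eq:Q} and
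Lemma~\ref{l:moments},
\begin{equation}\label{eq:Qfacts}
  \tfrac1xk_\eps P_x\xrightarrow{x\downarrow0}k_\eps Q\ \text{ in }\Mf(\MCC),
  \qquad Q[k_\eps]\le C/\eps,\qquad
  \sup_{t\le T}\int\chi_t\,Q(d\chi)\le C .
\end{equation}
For the last bound, apply~\eqref{eq:Q} to $k_\eps(\chi)\chi_t$ and let
$\eps\downarrow0$. We shall also use the following fact.
\begin{enumerate}
\item[(W)] Let $\xi_n\to\xi$ in $\Mf(\MCC)$ and let $(t,\chi)\mapsto F_t(\chi)$
be bounded and continuous on $[0,T]\times\MCC$. Then $\xi_n[F_t]\to\xi[F_t]$
uniformly in $t$, and the limit is continuous in $t$.
\end{enumerate}
It holds because $t_n\to t$ implies
$\delta_{t_n}\otimes\xi_n\to\delta_t\otimes\xi$ weakly.

\subsection{The Laplace functional of the forest}

\begin{setting}[Test function]\label{set:test}
In addition to Setting~\ref{set:det}, let $\rho\in(0,\frac12]$ and let
$\Phi\colon\MCC\to[0,\infty)$ be bounded and Lipschitz with $\Phi(\chi)=0$
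whenever $\norm\chi<\rho$. For bounded measurable $c\colon[0,T]\to[0,\infty)$
and $t\le T$ define
\[
  \Psi^c_t(\chi)\defeq\Phi(\theta_t\chi)+\int_t^Tc(r)a(\chi_{r-t})\dd r,
  \qquad(Kc)(t)\defeq Q\bigl[1-e^{-\Psi^c_t}\bigr].
\]
\end{setting}

This setting is in force in the next three lemmas. The function
$(t,\chi)\mapsto\Psi^c_t(\chi)$ is continuous and satisfies
\begin{equation}\label{eq:Psi}
  0\le\Psi^c_t(\chi)\le\norm\Phi\,\1_{\{\norm\chi\ge\rho\}}
  +L\int_t^Tc(r)\chi_{r-t}\dd r .
\end{equation}

\begin{lemma}[Laplace functional of the forest]\label{l:forest}
There is a bounded measurable $c\ge0$ with $Kc=c$ such that
$\E[e^{-\Xi[\Phi]}]=e^{-\Lambda}$, where
\[
  \Lambda\defeq\sum_{i\in\N}v(0,x_i)+\mu\int_0^Tc(r)\dd r,
  \qquad v(t,x)\defeq-\log\E_x\bigl[e^{-\Psi^c_t(Y)}\bigr].
\]
\end{lemma}

\begin{proof}
Let $c_0\defeq0$ and $c_{n+1}\defeq Kc_n$. By~\eqref{eq:Psi}
and~\eqref{eq:Qfacts} there is a constant $C_0$ with
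$c_{n+1}(t)\le C_0+C_0\int_t^Tc_n(r)\dd r$. By induction,
$c_n(t)\le C_0e^{C_0(T-t)}$. Since $K$ is monotone, $c_n$ increases to a bounded
function $c$, and $Kc=c$ by monotone convergence.

For bounded measurable $g\ge0$ let
$\Sigma_n(g)\defeq\int\1_{\{s\le T\}}\Psi^g_s(\chi)\,\MCT^{(n)}(ds\otimes d\chi)$.
Then $\Xi[\Phi]=\sum_{n\ge0}\Sigma_n(0)$. The Laplace formula for Poisson point
processes gives
\[
  \E\bigl[e^{-\Sigma_n(0)-\Sigma_{n+1}(g)}\bigm|\MCT^{(0)},\dots,\MCT^{(n)}\bigr]
  =e^{-\Sigma_n(Kg)} .
\]
Applying this repeatedly, from the last generation backwards, we get
$\E[e^{-\Sigma_0(0)-\dots-\Sigma_n(0)}]=\E[e^{-\Sigma_0(c_n)}]$. Letting
$n\to\infty$ gives $\E[e^{-\Xi[\Phi]}]=\E[e^{-\Sigma_0(c)}]$. This equals
$e^{-\Lambda}$ by the definition of $\MCT^{(0)}$ and $Kc=c$.
\end{proof}

From now on $c$, $v$ and $\Lambda$ are as in Lemma~\ref{l:forest}.

\begin{lemma}[Slope at the trap]\label{l:slope}
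We have $0\le v(t,x)\le Cx$, and so $\Lambda<\infty$. The function $c$ is
continuous, and $v(t,x)/x\to c(t)$ uniformly in $t\le T$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
Jensen's inequality, \eqref{eq:Psi} and Lemma~\ref{l:moments} give
$0\le v(t,x)\le\E_x[\Psi^c_t(Y)]\le Cx$. Let $F_t\defeq1-e^{-\Psi^c_t}$, so that
$Q[F_t]=c(t)$. Since $P_x[F_t]=1-e^{-v(t,x)}$, we have
$\abs{v(t,x)-P_x[F_t]}\le Cx^2$. It remains to show that $\frac1xP_x[F_t]$
converges uniformly to $Q[F_t]$, and that this limit is continuous.

By~\eqref{eq:Qfacts} and (W), both statements hold with $k_\eps F_t$ in place of
$F_t$. For $2\eps\le\rho$, \eqref{eq:Psi} bounds the remainder by
\[
  (1-k_\eps(\chi))F_t(\chi)\le C\,\1_{\{\norm\chi<2\eps\}}\int_0^T\chi_r\dd r .
\]
The right-hand side does not depend on $t$. Its integral under $\frac1xP_x$ is
at most $C\omega(2\eps)$ for all $x$, by Lemmas~\ref{l:occupation}
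and~\ref{l:moments}. Its integral under $Q$ tends to $0$ as $\eps\downarrow0$,
by~\eqref{eq:Qfacts} and dominated convergence. Letting $\eps\downarrow0$ proves
both statements.
\end{proof}

\subsection{Convergence of the Laplace functionals}

\begin{lemma}[Laplace functional of the $D$-demes process]\label{l:laplace}
We have $\E[e^{-\Xi_D[\Phi]}]\to e^{-\Lambda}$ as $D\to\infty$.
\end{lemma}

\begin{proof}
We use the notation of Subsection~\ref{ss:lln}.

\emph{Step 1: A martingale.} For $i\in[D]$ and $t\le T$ let
\[
  \Gamma^i_t\defeq\1_{\{\tau_i\le t\}}
  \Bigl(v(\tau_i,Y^i_0)-\int_{\tau_i}^tc(r)a(Y^i_{r-\tau_i})\dd r\Bigr),
  \qquad
  G_i\defeq\exp\bigl(\Gamma^i_T-\1_{\{\tau_i\le T\}}\Phi(\theta_{\tau_i}Y^i)\bigr).
\]
The process $\Gamma^i$ is adapted, and $G_i$ is bounded and $\MCF_T$-measurable.
We have $G_i=\exp(v(\tau_i,Y^i_0)-\Psi^c_{\tau_i}(Y^i))$ on $\{\tau_i\le T\}$
and $G_i=1$ otherwise. Since $Y^i$ is independent of $\MCF_{\bar\tau_i}$, the
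definition of $v$ gives $\E[G_i\mid\MCF_{\bar\tau_i}]=1$.

Moreover, $G_i$ is measurable with respect to
$\MCF_{\bar\tau_i}\vee\sigma(\tilde W^i)$. By It\^o's representation
theorem~\cite[Proposition~V.3.2]{RY}, a square-integrable functional of
$\tilde W^i$ is its mean plus a stochastic integral against $\tilde W^i$. By
linearity and density, the same holds for $G_i$, with the conditional mean given
the independent $\sigma$-algebra $\MCF_{\bar\tau_i}$ in place of the mean. Hence
\[
  Z^i_t\defeq\E[G_i\mid\MCF_t]=1+\int_0^tH^i_s\dd W_s(i)
\]
for a predictable $H^i$ that vanishes up to time $\bar\tau_i$. These bounded
continuous martingales are driven by independent Brownian motions, so their
covariations vanish. Therefore $Z\defeq\prod_{i=1}^DZ^i$ is a continuous
martingale with $Z_0=1$.

On $\{\tau_i>t\}$ we have $Z^i_t=1=e^{\Gamma^i_t}$, and on $\{\tau_i\le t\}$ we
have $G_i\le e^{\Gamma^i_t}$. With $\Gamma\defeq\sum_{i=1}^D\Gamma^i$ we obtain
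\begin{equation}\label{eq:Z}
  0\le Z_t\le e^{\Gamma_t},\qquad
  Z_T=\exp\Bigl(\Gamma_T-\sum_{i\colon\tau_i\le T}\Phi(\theta_{\tau_i}Y^i)\Bigr).
\end{equation}

\emph{Step 2: Cancellation.} Let
$\Lambda_t\defeq\sum_{i\in\N}v(0,x_i)+\mu\int_0^tc(r)\dd r$, so that
$\Lambda_t\le\Lambda_T=\Lambda$. We claim that
\begin{equation}\label{eq:cancel}
  \E\bigl[\textstyle\sup_{t\le T}\abs{\Gamma_t-\Lambda_t}\bigr]\to0 .
\end{equation}
With $V$ as in Lemma~\ref{l:lln} we have the identity
\begin{align*}
  \Gamma_t-\Lambda_t={}&-\sum_{i\colon i>D\text{ or }x_i<\ell}v(0,x_i)
  +\int_{(0,t]}\Bigl(\frac{v(r,\ell)}{\ell}-c(r)\Bigr)\ell\dd N_r
  +\int_{(0,t]}c(r)\dd V_r\\
  &+\int_0^tc(r)\Bigl(\sum_{i=1}^Da(X_r(i))
  -\sum_{i\colon\tau_i\le r}a(Y^i_{r-\tau_i})\Bigr)\dd r .
\end{align*}
The first term tends to $0$ because $v(0,x)\le Cx$ and $(x_i)$ is summable. The
second is handled by Lemma~\ref{l:slope} and $\ell\,\E[N_T]\le C$. The fourth is
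at most $C(R^*+\Delta^*)$ in absolute value, so Lemmas~\ref{l:small}
and~\ref{l:coupling} apply. For the third, let $\tilde c\in C^1([0,T],\R)$. The
total variation of $V$ on $[0,T]$ has mean at most $C$, so integration by parts
gives
\[
  \E\Bigl[\sup_{t\le T}\Bigl|\int_{(0,t]}c\dd V\Bigr|\Bigr]
  \le C\norm{c-\tilde c}+\bigl(\norm{\tilde c}+T\norm{\tilde c'}\bigr)\E[V^*].
\]
Let $D\to\infty$, using Lemma~\ref{l:lln}, and then let $\tilde c$ tend
uniformly to the continuous function $c$. This proves~\eqref{eq:cancel}.

\emph{Step 3: Back to the original paths.} We claim that
\begin{equation}\label{eq:back}
  \Xi_D[\Phi]-\sum_{i\colon\tau_i\le T}\Phi(\theta_{\tau_i}Y^i)\to0
  \quad\text{in probability.}
\end{equation}
Consider the event $\{\ell+\Delta^*\le\rho/2\}$, whose probability tends to $1$.
If $\tau_i>T$, then $\Phi(X(i))=0$. If $\tau_i\le T$, then
$\norm{X(i)-\theta_{\tau_i}Y^i}\le\ell+\Delta^*$. So only demes with
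$\norm{X(i)}\ge\rho/2$ contribute to~\eqref{eq:back}, and each contributes at
most $C(\ell+\Delta^*)$. The number of these demes has mean at most $C/\rho$, by
Lemma~\ref{l:small} at level $\rho/2$. Now~\eqref{eq:back} follows from
Lemma~\ref{l:coupling}.

\emph{Step 4: Optional stopping.} Let
$\zeta\defeq\inf\{t\le T\colon Z_t\ge e^{\Lambda+1}\}$. By~\eqref{eq:Z}
and~\eqref{eq:cancel}, $\Prob(\zeta\le T)\to0$. Together with~\eqref{eq:Z},
\eqref{eq:cancel} and~\eqref{eq:back}, this shows that
\[
  Z_{T\wedge\zeta}-e^{\Lambda-\Xi_D[\Phi]}\to0\quad\text{in probability.}
\]
Both terms lie in $[0,e^{\Lambda+1}]$, and $\E[Z_{T\wedge\zeta}]=1$. Hence
$\E[e^{\Lambda-\Xi_D[\Phi]}]\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two standard results.
\begin{enumerate}
\item[(L)] Finite random measures $\xi_n,\xi$ on a Polish space $E$ satisfy
$\xi_n\Rightarrow\xi$ in $\Mf(E)$ if $\E[e^{-\xi_n[g]}]\to\E[e^{-\xi[g]}]$ for
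all bounded continuous $g\ge0$; see~\cite[Theorem~4.11]{Kallenberg}, applied
with a bounded metric.
\item[(A)] For random elements of a separable metric space with metric $d$,
suppose that $\xi_{n,\eps}\Rightarrow\xi_\eps$ as $n\to\infty$, that
$\xi_\eps\Rightarrow\xi$ as $\eps\downarrow0$, and that
$\sup_n\E[d(\xi_{n,\eps},\xi_n)]\to0$ as $\eps\downarrow0$. Then
$\xi_n\Rightarrow\xi$; see~\cite[Theorem~3.2]{Billingsley}.
\end{enumerate}

\begin{proof}[Proof of \textup{Theorem~\ref{thm:main}}]
We first assume Setting~\ref{set:det} and show for $\eps\in(0,\frac14]$ that
\begin{equation}\label{eq:pp}
  k_\eps\Xi_D\xRightarrow{D\to\infty}k_\eps\Xi\quad\text{in }\Mf(\MCC).
\end{equation}
Lemmas~\ref{l:forest} and~\ref{l:laplace} with $\Phi=gk_\eps$ give
\begin{equation}\label{eq:lip}
  \E\bigl[e^{-\Xi_D[gk_\eps]}\bigr]\to\E\bigl[e^{-\Xi[gk_\eps]}\bigr]
\end{equation}
for all bounded Lipschitz $g\ge0$. By Lemma~\ref{l:small} at level $\eps$, the
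means $\E[\Xi_D[k_\eps]]$ are bounded in $D$. Taking $g$ constant
in~\eqref{eq:lip} and letting it decrease to $0$ thus shows that $k_\eps\Xi$ is
a.s.\ finite. Every bounded continuous $g\ge0$ is both an increasing and a
decreasing pointwise limit of bounded Lipschitz functions $\ge0$.
So~\eqref{eq:lip} extends to such $g$, and (L) gives~\eqref{eq:pp}.

Next we remove the cutoff. For a measure $\xi$ on $\MCC$ and $t\le T$ let
\[
  \MCH(\xi)_t\defeq\int\chi_t\,\delta_{\chi_t}\,\xi(d\chi),\qquad
  q_\eps(\xi)\defeq\sup_{t\le T}\int(1-k_\eps(\chi))\chi_t\,\xi(d\chi).
\]
On $[0,T]$ the two sides of~\eqref{eq:main} are $\MCH(\Xi_D)$ and $\MCH(\Xi)$.
We metrize $\Mf([0,1])$ by
$d(\nu,\nu')\defeq\sum_{n\ge1}2^{-n}\abs{\nu[\varphi_n]-\nu'[\varphi_n]}$, where
$(\varphi_n)$ is dense in the unit ball of $C([0,1],\R)$. Then
\begin{equation}\label{eq:trunc}
  \sup_{t\le T}d\bigl(\MCH(\xi)_t,\MCH(k_\eps\xi)_t\bigr)\le q_\eps(\xi).
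\end{equation}
By (W), the maps $\MCH\colon\Mf(\MCC)\to C([0,T],\Mf([0,1]))$ and
$q_\eps\colon\Mf(\MCC)\to\R$ are continuous. In particular, \eqref{eq:pp} gives
$\MCH(k_\eps\Xi_D)\Rightarrow\MCH(k_\eps\Xi)$.

Only demes that stay below $2\eps$ contribute to $q_\eps(\Xi_D)$. Hence
$\E[q_\eps(\Xi_D)]\le\gamma(2\eps)$ for all $D$, with $\gamma$ from
Lemma~\ref{l:small}. By~\eqref{eq:pp} and Fatou's lemma,
$\E[q_\eps(k_{\eps'}\Xi)]\le\gamma(2\eps)$ for all $\eps'$. Letting
$\eps'\downarrow0$, monotone convergence gives
$\E[q_\eps(\Xi)]\le\gamma(2\eps)$. As $q_\eps(\Xi)$ is monotone in $\eps$, it
tends to $0$ a.s.\ as $\eps\downarrow0$. By~\eqref{eq:trunc}, $\MCH(\Xi)$ is
therefore a.s.\ finite and the uniform limit of the continuous paths
$\MCH(k_\eps\Xi)$. Now (A) gives $\MCH(\Xi_D)\Rightarrow\MCH(\Xi)$ in
$C([0,T],\Mf([0,1]))$. Since $T$ was arbitrary, the theorem holds for every
deterministic summable initial state.

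Finally, let $X_0$ be random. Conditionally on $X_0$, we are a.s.\ in the case
just treated. Thus the conditional expectations of any bounded continuous
functional of the left-hand side of~\eqref{eq:main} converge a.s.\ to that of
the right-hand side. Dominated convergence completes the proof.
\end{proof}

\end{document}
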